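\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\E}{\operatorname{E}}
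\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Pr}{\operatorname{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp conditions for exponential tails of stopped L\'evy processes with Markov modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the upper tail of a Markov-modulated L\'evy process stopped at a state-dependent Poisson rate. Existing results require the decay rate $\alpha$ to be a pole of the moment generating function. We remove this requirement. Under irreducible modulation we give necessary and sufficient conditions for the tail to be of order $\e^{-\alpha w}/m(w)$, where $m$ is a truncated mean of the exponentially tilted jumps. No lattice or regular variation assumption is made, and the tilted mean may be infinite. Necessary and sufficient conditions for a purely exponential tail follow. Under reducible modulation we obtain exact asymptotics, and find that along a chain of $d$ classes the threshold $1/2$ in the strong renewal theorem becomes $1/(d+1)$. We apply the results to a model of the distribution of wealth.
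\end{abstract}

\section{Introduction}\label{sec:intro}

This article gives necessary and sufficient conditions for the exponential decay of $\Pr(W_T>w)$, where $W$ is a L\'evy process modulated by a finite-state Markov process and $T$ is a time of death whose hazard rate depends on the state. Following \citet{Reed2001}, such variables are used to model the logarithm of wealth or firm size in a population with random turnover. An exponential tail for $W_T$ is then a Pareto tail for size.

\citet{BST} associate with the process a matrix-valued function $\A(s)$, defined on an interval $\I$. Their main theorem states that
\begin{equation}\label{eq:BST}
0<\liminf_{w\to\infty}\e^{\alpha w}\Pr(W_T>w)\le\limsup_{w\to\infty}\e^{\alpha w}\Pr(W_T>w)<\infty
\end{equation}
if the modulation is irreducible and the spectral abscissa of $\A(s)$ has a positive root $\alpha$ in the interior of $\I$. A non-lattice condition gives a limit. \citet{BT2022} treat discrete time. The strongest result known to us is that of \citet{BT2024}, who drop irreducibility and obtain \eqref{eq:BST} with an additional factor $w^{1-d}$, where $d$ is the length of a longest chain of classes. All three articles apply a Tauberian theorem of \citet{Nakagawa2007} at a pole of the moment generating function (MGF), and so need an interior root.

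Our main result, Theorem \ref{thm:main}, shows that under irreducibility the tail is of order $\e^{-\alpha w}/m(w)$ if and only if three explicit conditions hold. It yields necessary and sufficient conditions for \eqref{eq:BST}, for the existence of a limit in \eqref{eq:BST}, and for a tail of order $w^b\e^{-\alpha w}$ with any $b>-1$. Three further theorems allow reducible modulation. One of them replaces the bounds of \citet{BT2024} by an exact asymptotic formula, valid at every root and including all lattice oscillations. The other two deal with infinite tilted means, where the correction factor need not be an integer power of $w$.

The proofs use renewal theory. Systems of renewal equations with finite means are classical; see \citet{Crump1970} for reducible systems on the half-line and \citet{Sgibnev2006} for systems on the line. With infinite mean, the local behavior of a single renewal measure with regularly varying tail was studied by \citet{GL1962}, \citet{Erickson1970} and \citet{Doney1997}, and characterized by \citet{CD2019}. Our condition \eqref{eq:negligible} extends the condition of Caravenna and Doney. Infinite tilted means were treated by \citet{Korshunov2005} for maxima of random walks and by \citet{Kevei2016} for perpetuities. \citet{GLT} obtain two-sided bounds for potentials of subordinators under scaling and monotonicity assumptions. We have not found a characterization without regular variation, even for a single state, or one for chains of classes. Our argument combines the smoothing functions of \citet{GV1981}, which also underlie Nakagawa's theorem, with the device of differentiating a transform, familiar from \citet{CNW1973}. It proceeds by a backward induction, an idea also used by Caravenna and Doney.

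Section \ref{sec:prelim} sets out the model. Section \ref{sec:results} contains the results and ends with an account of what they leave open. Section \ref{sec:application} applies them to the distribution of wealth. Appendix \ref{app:tools} states the classical results that we use, Appendices \ref{app:decomp}--\ref{app:induction} develop the estimates, and Appendix \ref{app:proofs} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

We write $f\lesssim f'$ if $f/f'$ is bounded above, $f\asymp f'$ if also $f'\lesssim f$, and $f\sim f'$ if $f/f'\to1$. Unless a range is given, these relations refer to $w\to\infty$. The positive and negative parts of $x$ are $x_+$ and $x_-$.

\subsection{Stopped Markov-modulated L\'evy processes}

Let $J$ be a Markov process on $\mathcal N=\{1,\dots,N\}$ with initial distribution $\varpi$ and generator $\Pi=(\pi_{nn'})$. The process $W$ starts at zero. While $J=n$ it moves as a L\'evy process with exponent $\psi_n$, meaning that a unit increment has MGF $\e^{\psi_n(z)}$, and death occurs at rate $\phi_n\ge0$. When $J$ passes from $n$ to $n'$, the process $W$ makes an independent jump with MGF $\upsilon_{nn'}$. We set $\upsilon_{nn'}=1$ if $n=n'$ or $\pi_{nn'}=0$. The time of death is $T$.

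Let $\phi=(\phi_1,\dots,\phi_N)^\top$, and let $\A(z)$ be the matrix with entries
\[
\A_{nn}(z)=\psi_n(z)+\pi_{nn}-\phi_n,\qquad \A_{nn'}(z)=\pi_{nn'}\upsilon_{nn'}(z)\quad(n\ne n').
\]
Let $\I$ be the interval of real $s$ at which $\A(s)$ is finite. The spectral abscissa $\zeta$ of a matrix is the largest real part of its eigenvalues. We assume throughout that every state can be reached from the support of $\varpi$, and that $\zeta(\A(0))<0$, which means that $T$ is finite almost surely.

A \emph{root} is a positive $\alpha\in\I$ such that $\zeta(\A(\alpha))=0$. It may be an endpoint of $\I$. The function $\zeta(\A(s))$ is convex \citep[Section 3]{BST}, so there is at most one root, and $\zeta(\A(s))<0$ for $0\le s<\alpha$. For $0\le\Re z<\alpha$ we have
\[
M(z):=\E(\e^{zW_T})=-\varpi^\top\A(z)^{-1}\phi .
\]
Our object of study is $H(w)=\e^{\alpha w}\Pr(W_T>w)$. Results for the lower tail follow on replacing $W$ by $-W$.

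\subsection{Classes and truncated means}

For $n\ne n'$ let $\nu_{nn'}$ be $\pi_{nn'}$ times the law of the jump from $n$ to $n'$. Let $\nu_{nn}$ be the L\'evy measure of $\psi_n$ restricted to $(1,\infty)$. A \emph{class} is a communicating class of $J$. Given a positive $\alpha\in\I$ and a class $C$, define for $w\ge0$
\[
m_C(w)=1+\sum_{n,n'\in C}\int_{(1,\infty)}\min\{x,1+w\}\,\e^{\alpha x}\nu_{nn'}(\diff x),\qquad V_C(w)=\frac{1+w}{m_C(w)}.
\]
Both functions are nondecreasing, and $V_C(w)\to\infty$. We say that $C$ has \emph{finite mean} if $m_C(\infty)<\infty$. This is automatic if $\alpha$ is interior to $\I$. We say that $V_C$ has \emph{positive increase} if $\liminf_{w\to\infty}V_C(Kw)/V_C(w)>1$ for some $K>1$. Equivalently, there is $\beta>0$ such that
\begin{equation}\label{eq:PI}
V_C(Kw)\gtrsim K^\beta V_C(w)\quad\text{uniformly in }K,w\ge1.
\end{equation}

Suppose that $\alpha$ is a root, and let $\A_C$ be the principal submatrix of $\A$ indexed by $C$. As in \citet{BT2024}, we call $C$ \emph{basic} if $\zeta(\A_C(\alpha))=0$. By a \emph{chain} we mean a nonempty set of basic classes that is totally ordered by accessibility. Put
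\[
R(w)=\max_{\text{chains }\mathcal C}\ \prod_{C\in\mathcal C}V_C(w),\qquad r(w)=\frac{R(w)}{1+w}.
\]
If $\Pi$ is irreducible we drop the subscript $C$. In that case $R=V$ and $r=1/m$.

A class $C$ is \emph{arithmetic} if there are $h>0$ and real numbers $\theta_n$ such that
\begin{equation}\label{eq:arith}
\begin{gathered}
\text{the L\'evy process of each $n\in C$ takes values in $h\Z$, and}\\
\text{$\nu_{nn'}$ is carried by $\theta_{n'}-\theta_n+h\Z$ for all $n,n'\in C$.}
\end{gathered}
\end{equation}
For an arithmetic basic class there is a largest such $h$, called its \emph{span}. A nonzero drift in any one state makes the class nonarithmetic.

\section{Results}\label{sec:results}

We begin with two statements that need no regularity. The first does not assume that a root exists. Proofs of all propositions, theorems and corollaries in this section are in Appendix \ref{app:proofs}.

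\begin{prop}\label{prop:log}
Suppose that $\Pi$ is irreducible, and let $\alpha_*=\sup\{s\in\I:\zeta(\A(s))<0\}\in[0,\infty]$. Then $w^{-1}\log\Pr(W_T>w)\to-\alpha_*$. If $0<\alpha_*<\infty$ then $\alpha_*\in\I$, and $\alpha_*$ is a root if and only if $M(\alpha_*)=\infty$.
\end{prop}

\begin{prop}\label{prop:average}
If $\alpha$ is a root then $\int_0^wH(x)\,\diff x\asymp M(\alpha-1/w)\asymp R(w)$.
\end{prop}

Proposition \ref{prop:average} suggests that $H$ is of order $r$. Our main result says exactly when this is true under irreducibility.

\begin{thm}\label{thm:main}
Suppose that $\Pi$ is irreducible, let $\alpha\in\I$ be positive, and put $\nu=\sum_{n,n'}\nu_{nn'}$. Then
\[
\Pr(W_T>w)\asymp\frac{\e^{-\alpha w}}{m(w)}
\]
if and only if
\begin{enumerate}
\item $\alpha$ is a root;
\item $V$ has positive increase; and
\item $\displaystyle\limsup_{w\to\infty}\ m(w)\int_{[w/2,w]}\frac{1+w-x}{m(w-x)^2}\,\e^{\alpha x}\nu(\diff x)<\infty$.
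\end{enumerate}
\end{thm}

Condition (iii) prevents the large jumps from concentrating on short intervals. Conditions (ii) and (iii) both hold when the mean is finite.

\begin{cor}\label{cor:exp}
Suppose that $\Pi$ is irreducible, and let $\alpha>0$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item For $b>-1$, we have $\Pr(W_T>w)\asymp w^b\e^{-\alpha w}$ if and only if $\alpha$ is a root, $m(w)\asymp w^{-b}$, and condition {\upshape(iii)} holds. The last requirement is redundant if $b\ge-1/2$.
\item The bounds \eqref{eq:BST} hold if and only if $\alpha$ is a root and $m(\infty)<\infty$.
\item The function $H$ has a positive finite limit if and only if, in addition, $\mathcal N$ is nonarithmetic. In that case
\begin{equation}\label{eq:constant}
\lim_{w\to\infty}\e^{\alpha w}\Pr(W_T>w)=\frac{(\varpi^\top\bx)(\by^\top\phi)}{\alpha\,\by^\top\A'(\alpha)\bx},
\end{equation}
where $\bx$ and $\by$ are positive right and left null vectors of $\A(\alpha)$, and $\A'$ is the left derivative.
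\end{enumerate}
\end{cor}

\begin{exmp}\label{ex:petersburg}
(Jumps without regular variation.) Let $N=1$ and $0<\theta<1$. Let $W$ be compound Poisson with $\e^x\nu(\diff x)$ placing mass $2^{-j\theta}$ at $2^j$ for each $j\ge1$, and let $\phi=\psi(1)$. Then $\alpha=1$ is a root at the endpoint of $\I$, and $m(w)\asymp w^{1-\theta}$. At $w=2^j$ the expression in (iii) is at least of order $2^{j(1-2\theta)}$. Hence $\Pr(W_T>w)\asymp w^{\theta-1}\e^{-w}$ if and only if $\theta\ge1/2$.
\end{exmp}

We now drop irreducibility. The next theorem assumes only that a root exists.

\begin{thm}\label{thm:erlang}
Let $\alpha$ be a root, and let $d$ be the largest number of classes in a chain. There is a finite sum $\Theta$ of bounded periodic functions such that
\begin{equation}\label{eq:erlang}
w^{1-d}\e^{\alpha w}\Pr(W_T>w)=\Theta(w)+o(1).
\end{equation}
If some chain consists of $d$ classes with finite mean then $\inf\Theta>0$, and otherwise $\Theta=0$. The limit $\Xi(t)=\lim_{s\downarrow0}s^dM(\alpha-s-it)$ exists for each real $t$, and $\Theta$ has Fourier series
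\[
\sum_t\frac{\Xi(t)\,\e^{itw}}{(d-1)!\,(\alpha-it)}.
\]
The left-hand side of \eqref{eq:erlang} converges if and only if $\Xi(t)=0$ for all $t\ne0$. In particular, it converges if every chain of $d$ classes contains either a nonarithmetic class or two classes with incommensurable spans.
\end{thm}

It remains to find the tail when $\Theta=0$. Put $V_{nn'}=V_C$ if $n$ and $n'$ lie in the same basic class $C$, and $V_{nn'}=1$ otherwise. For $0<\delta\le1/2$ define
\[
\Delta_{nn'}(w,\delta)=\frac1{r(w)}\int_{[(1-\delta)w,w]}r(w-x)V_{nn'}(w-x)\,\e^{\alpha x}\nu_{nn'}(\diff x).
\]
We call the pair $(n,n')$ \emph{bounded} if $\limsup_{w\to\infty}\Delta_{nn'}(w,1/2)<\infty$, and \emph{negligible} if
\begin{equation}\label{eq:negligible}
\lim_{\delta\downarrow0}\ \limsup_{w\to\infty}\ \Delta_{nn'}(w,\delta)=0.
\end{equation}
Under irreducibility, condition (iii) of Theorem \ref{thm:main} says that all pairs are bounded.

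We call $(n,n')$ \emph{essential} if some trajectory of $J$ passes directly from $n$ to $n'$ (visits $n$, if $n=n'$) and also visits every class of a chain $\mathcal C$ with $\prod_{C\in\mathcal C}V_C\asymp R$. Every pair with $\nu_{nn'}\ne0$ is essential if $\Pi$ is irreducible. The same is true if the classes form a line, each leading directly to the next and to no other.

\begin{thm}\label{thm:order}
Let $\alpha$ be a root, and suppose that $V_C$ has positive increase for every basic class $C$. Then $H\gtrsim r$. For $H\asymp r$ it is necessary that all essential pairs be bounded. It is sufficient that all pairs be bounded and that those lying within a nonbasic class be negligible.
\end{thm}

Under regular variation we can identify the constant.

\begin{thm}\label{thm:RV}
Let $\alpha$ be a root. Suppose that every basic class $C$ is nonarithmetic, and that $\lambda_C(s)=-\zeta(\A_C(\alpha-s))$ varies regularly as $s\downarrow0$ with index $\gamma_C>0$. Let $\gamma$ be the largest value of $\sum_{C\in\mathcal C}\gamma_C$ over chains $\mathcal C$. Then
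\begin{equation}\label{eq:RV}
\liminf_{w\to\infty}\ \frac{\alpha\,\Gamma(\gamma)\,w\,\e^{\alpha w}\Pr(W_T>w)}{M(\alpha-1/w)}=1.
\end{equation}
The limit inferior is a limit if all pairs are negligible, and only if all essential pairs are negligible.
\end{thm}

\begin{rem}\label{rem:auto}
The definition of $m_C$ gives
\begin{equation}\label{eq:markov}
\int_{[w/2,\infty)}\e^{\alpha x}\nu_{nn'}(\diff x)\lesssim\frac1{V_{nn'}(w)}.
\end{equation}
Splitting the range of integration at $(1-\delta)w$, we see that negligible pairs are bounded. We also see that $(n,n')$ is bounded whenever $rV_{nn'}$ is comparable to a nondecreasing function. In the setting of Theorem \ref{thm:RV} we have $V_C(w)\asymp1/\lambda_C(1/w)$ by Lemma \ref{lem:loop} below. So \eqref{eq:markov} shows that a pair within a basic class $C$ is negligible whenever $\gamma+\gamma_C>1$. Any other pair is negligible whenever $\gamma>1$, because the left-hand side of \eqref{eq:markov} tends to zero.
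\end{rem}

\begin{exmp}
(A logarithmic correction.) Let $N=1$, and let $W$ be compound Poisson with L\'evy density $cx^{-2}\e^{-x}$ on $[1,\infty)$. \citet{BST} use this process to show that a root may fail to exist. At the threshold $\phi=\psi(1)$ there is a root at the endpoint $\alpha=1$, and $\lambda(s)\sim cs\log(1/s)$. Theorem \ref{thm:RV} and Remark \ref{rem:auto} give
\[
\Pr(W_T>w)\sim\frac{\phi\,\e^{-w}}{c\log w}.
\]
\end{exmp}

\begin{exmp}
(Successive stages.) Let $J$ run through the states $1,\dots,d$ in order, with no jumps at transitions. In every state let $W$ be the same nonarithmetic compound Poisson process with positive jumps, whose L\'evy measure $\nu$ satisfies $\int_{(w,\infty)}\e^x\nu(\diff x)\sim w^{-\theta}$ with $0<\theta<1$. Choose the rates so that $\phi_n-\pi_{nn}=\psi(1)$ for all $n$. Then $\alpha=1$, each state is a basic class with $\lambda_C(s)\sim\Gamma(1-\theta)s^\theta$, and $\gamma=d\theta$. If $\theta>1/(d+1)$ then, with no further assumption,
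\[
\Pr(W_T>w)\sim c\,w^{d\theta-1}\e^{-w}\quad\text{for some }c>0.
\]
The threshold is sharp. If $\theta<1/(d+1)$, let $\e^x\nu(\diff x)$ include atoms of mass $2^{-j\theta}/j$ at the points $2^j$. This is compatible with the assumed tail, but $\Delta_{nn}(2^j,1/2)\gtrsim2^{j(1-(d+1)\theta)}/j$. By Theorem \ref{thm:order}, even the order of magnitude then fails. The case $d=1$ gives the threshold $1/2$ of \citet{GL1962}.
\end{exmp}

\begin{rem}
Some cases remain open here. If there is no root we obtain only Proposition \ref{prop:log}. If positive increase fails we do not determine the pointwise order of the tail. Under reducibility, the necessary and the sufficient conditions in Theorems \ref{thm:order} and \ref{thm:RV} differ for inessential pairs, and in Theorem \ref{thm:order} also for pairs within nonbasic classes.
\end{rem}

\section{Application to the distribution of wealth}\label{sec:application}

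\citet[Section 4]{BST} study an economy in which agents have constant absolute risk aversion, receive an income driven by an irreducible $J$, and die at a constant rate $\phi_0>0$. They show that optimal wealth is piecewise linear, with a slope $\xi_n$ determined by the state. In general equilibrium, slopes of both signs occur unless income is constant. The stationary distribution of wealth is that of $W_T$, with
\[
\A(s)=s\diag(\xi)+\Pi-\phi_0I,
\]
and a root $\alpha$ exists when some slope is positive.

The 2020 version of their article gives the bounds \eqref{eq:BST} for this economy. Its non-lattice condition is not met, because a linear trend has degenerate increments. However, a nonzero slope makes $\mathcal N$ nonarithmetic in the sense of \eqref{eq:arith}, and $m=1$. Corollary \ref{cor:exp} therefore gives
\[
\Pr(W_T>w)\sim\frac{\phi_0\,(\varpi^\top\bx)\sum_n\by_n}{\alpha\sum_n\by_n\xi_n\bx_n}\,\e^{-\alpha w}.
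\]
The same argument applies to the lower tail. The fractions of very rich and of very indebted agents are thus determined asymptotically by null vectors of $\A$.

\appendix
\section{Mathematical appendix}

For a measure $\sigma$ on $\R$ we write $\hat\sigma(z)=\int\e^{-zx}\sigma(\diff x)$, and we write $x\sigma$ for the signed measure $x\,\sigma(\diff x)$. A function is identified with the measure having that density. Implied constants may depend on the process and on the fixed measures and functions under discussion.

\subsection{Classical results}\label{app:tools}

Let $\GG_h=h\Z$ for $h>0$, and $\GG_0=\R$. Let $\chi_h$ be $h$ times counting measure on $\GG_h$, or Lebesgue measure if $h=0$. The first result comprises the renewal theorem and the Choquet--Deny lemma; see \citet[Section XI.9]{Feller1971}.

\begin{thm}\label{thm:renewal}
Let $F$ be a probability measure on $\R$ with mean $\eta\in(0,\infty]$, whose support generates the closed group $\GG_h$. Let $U=\sum_{k\ge0}F^{*k}$. Then $\sup_xU[x,x+1]<\infty$, and $U(x+\cdot)\to\chi_h/\eta$ vaguely as $x\to\infty$ in $\GG_h$. Every bounded continuous solution of $f*F=f$ is invariant under translation by $\GG_h$.
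\end{thm}

The next result combines Theorems 2.10.2 and 1.7.1 of \citet{BGT}.

\begin{thm}\label{thm:karamata}
Let $\tau\ne0$ be a measure on $[0,\infty)$ with $\hat\tau(s)<\infty$ for $s>0$. If $\hat\tau(2/w)\asymp\hat\tau(1/w)$ then $\tau[0,w]\asymp\hat\tau(1/w)$. If $\hat\tau(1/w)$ varies regularly with index $\gamma\ge0$ then $\tau[0,w]\sim\hat\tau(1/w)/\Gamma(1+\gamma)$.
\end{thm}

The following functions are due to \citet{GV1981}; see also \citet[pp.~128--133]{Korevaar2004}.

\begin{thm}\label{thm:GV}
For $\lambda,L>0$ there are real, continuous, integrable functions $\varphi_\pm$, with Fourier transforms vanishing outside $[-L,L]$, such that $\varphi_-(x)\le\e^{\lambda x}1(x<0)\le\varphi_+(x)$ and
\[
\int\varphi_-=\frac{2\pi/L}{\e^{2\pi\lambda/L}-1},\qquad\int(\varphi_+-\varphi_-)=\frac{2\pi}L.
\]
\end{thm}

Finally, for $0<\gamma_1\le1$ and $\gamma_2\ge\gamma_1$, the Mittag-Leffler function $\sum_j(-s)^j/\Gamma(\gamma_2+j\gamma_1)$ is completely monotone \citep{Schneider1996} and vanishes at infinity. This has the following consequence.

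\begin{thm}\label{thm:ML}
For such $\gamma_1,\gamma_2$ there is a measure $\omega$ on $(0,\infty)$, with entire Laplace transform, such that $\int t^j\omega(\diff t)=j!/\Gamma(\gamma_2+j\gamma_1)$ for all integers $j\ge0$.
\end{thm}

\subsection{Decomposition into renewal measures}\label{app:decomp}

Regard the jumps of the $n$th L\'evy process that exceed one as transitions from $n$ to $n$. Add further such transitions, of size zero, at unit rate. Thus put $\Lambda^0_{nn}=\nu_{nn}+\delta_0$, where $\delta_0$ is the unit mass at zero, and $\Lambda^0_{nn'}=\nu_{nn'}$ for $n\ne n'$. Let $q_n=\phi_n+\sum_{n'}\Lambda^0_{nn'}(\R)$. Let $X^n$ be the $n$th L\'evy process with its jumps exceeding one removed. Its exponent $\psi_n^0$ is finite on $[0,\infty)$. Define
\[
\rho^0_n=\int_0^\infty\e^{-q_nt}\Pr(X^n_t\in\cdot)\,\diff t,\qquad Q^0_{nn'}=\rho^0_n*\Lambda^0_{nn'},\qquad G^0=\sum_{k\ge0}(Q^0)^{*k}.
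\]
Then $Q^0$ is the kernel of the process observed at successive transitions, which we call the embedded chain. The law of $W_T$ is $\sum_{n,n'}\varpi_n\phi_{n'}\,G^0_{nn'}*\rho^0_{n'}$.

Let $D(s)$ be diagonal with entries $D_n(s)=q_n-\psi^0_n(s)$, so that $\A(s)=\hat\Lambda^0(-s)-D(s)$. For $s\ge0$, the matrix $\hat Q^0(-s)$ is finite exactly when $s\in\I$ and all $D_n(s)>0$. In that case $\hat\rho^0_n(-s)=1/D_n(s)$ and
\begin{equation}\label{eq:Qhat}
\hat Q^0(-s)=I+D(s)^{-1}\A(s).
\end{equation}
If $\zeta(\A(s))\le0$ then $D_n(s)\ge1-\A_{nn}(s)\ge1$. Apply the block of \eqref{eq:Qhat} indexed by a class $C$ to a Perron vector of $\A_C(s)$. This shows that its spectral radius is less than, equal to or greater than one according as $\zeta(\A_C(s))$ is negative, zero or positive.

For states $a,a'$ in the same class, let $F^0_a$ be the sum of the convolutions of entries of $Q^0$ along paths from $a$ to its first return. Let $\Omega^0_{aa'}$ be the corresponding sum along paths from $a$ to $a'$ that do not return to $a$. Then
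\[
U^0_a:=G^0_{aa}=\sum_{k\ge0}(F^0_a)^{*k},\qquad G^0_{aa'}=U^0_a*\Omega^0_{aa'}.
\]

Now let $\alpha$ be a root. Dropping the superscript $0$ will denote multiplication by $\e^{\alpha x}$, which commutes with convolution. All the resulting measures have finite transforms on $(0,\alpha]$. The measures $\Lambda_{nn'}$ are finite, and so is $G_{aa'}$ when $a,a'$ lie in the same nonbasic class. Each $\rho_n$ has exponentially decaying tails, since $D_n$ is positive slightly beyond $\alpha$. With $\mu(\diff x)=\e^{\alpha x}\Pr(W_T\in\diff x)$, we have
\[
\hat\mu(z)=M(\alpha-z),\qquad H=\mu*g,\qquad\text{where }g(x)=\e^{\alpha x}1(x<0).
\]

\begin{lem}\label{lem:loop}
Let $a$ and $a'$ belong to a basic class $C$.
\begin{enumerate}
\item $F_a$ is a probability measure, and $\Omega_{aa'}$ is finite.
\item $1+\int\min\{x_+,w\}F_a(\diff x)\asymp m_C(w)$ and $\hat U_a(1/w)\asymp U_a[0,w]\asymp V_C(w)$. The mean $\eta_a$ of $F_a$ lies in $(0,\infty]$, and is finite if and only if $C$ has finite mean.
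\item $F_a$ is carried by $h\Z$ if and only if \eqref{eq:arith} holds for some $(\theta_n)$.
\item $\lambda_C(s)\hat U_a(s)$ has a positive finite limit as $s\downarrow0$, where $\lambda_C(s)=-\zeta(\A_C(\alpha-s))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The block $\hat Q_C(0)$ is irreducible with spectral radius one, so conjugation by its Perron vector makes it stochastic. Conjugation leaves $F_a$ unchanged. Thus $F_a$ is the law of the sum of the increments along an excursion from $a$ of a finite irreducible Markov chain. The mass of $\Omega_{aa'}$ is proportional to the expected number of visits to $a'$ during the excursion.

(ii) The excursion has finite expected length, $\min\{x_+,w\}$ is subadditive in $x$, and the $\rho_n$ have exponential tails. This gives the upper bound in the first relation. Every nonzero $\Lambda_{nn'}$ with $n,n'\in C$ occurs in some excursion, so $F_a\ge\kappa*\Lambda_{nn'}$ for some measure $\kappa\ne0$. This gives the lower bound.

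The function $\hat F_a$ is convex on $[0,\alpha]$ with $\hat F_a(0)=1>\hat F_a(\alpha)$, so $1-\hat F_a(s)\gtrsim s$ there. Also, as $s\downarrow0$,
\[
1-\hat F_a(s)=\int(1-\e^{-sx_+})F_a(\diff x)+O(s),
\]
and the integral is of order $s\int\min\{x_+,1/s\}F_a(\diff x)$. Together these facts give $1-\hat F_a(s)\asymp s\,m_C(1/s)$. Now use $\hat U_a=1/(1-\hat F_a)$, the finiteness of $U_a(-\infty,0)$, Theorem \ref{thm:karamata}, and $\eta_a=\lim_{s\downarrow0}(1-\hat F_a(s))/s$.

(iii) Sufficiency is clear. Conversely, if $F_a$ is carried by $h\Z$, then so is the convolution along any closed path from $a$. Each factor is then carried by a coset of $h\Z$. Inserting a transition from $n$ to $n$ of size zero shows that $\rho_n$ is carried by $h\Z$ itself. Inserting a general such transition shows the same for $\nu_{nn}$. By right continuity, the $n$th L\'evy process takes values in $h\Z$. The cosets carrying the $\nu_{nn'}$ sum to zero along closed paths, and so have the form $\theta_{n'}-\theta_n+h\Z$.

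(iv) By \eqref{eq:Qhat}, $\hat U_a(s)$ is the $(a,a)$ entry of $-\A_C(\alpha-s)^{-1}D_C(\alpha-s)$. Zero is an algebraically simple eigenvalue of $\A_C(\alpha)$, with positive right and left eigenvectors $\bx$ and $\by$. Since $\A_C$ is left continuous at $\alpha$,
\begin{equation}\label{eq:perron}
-\lambda_C(s)\,\A_C(\alpha-s)^{-1}\to\frac{\bx\by^\top}{\by^\top\bx}\quad\text{as }s\downarrow0.\qedhere
\end{equation}
\end{proof}

A \emph{product of degree $k$} is a measure $\sigma=\kappa*U_{a_1}*\dots*U_{a_k}$, where each $a_i$ lies in a basic class $C_i$, repetitions are allowed, and $\kappa\ne0$ is a finite measure with $\hat\kappa(\alpha)<\infty$. Its \emph{size} is $R_\sigma=\prod_iV_{C_i}$, and we put $r_\sigma(w)=R_\sigma(w)/(1+w)$. Then $\hat\sigma(1/w)\asymp R_\sigma(w)$, and $\sigma*g(x)\lesssim\min\{\e^{\alpha x},\e^{\alpha x/2}\}$ for all real $x$.

Sort the paths of the embedded chain by the first state $a_i$ and the last state $a_i'$ that they occupy in each class visited. This writes $\mu$ as a finite sum of terms
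\begin{equation}\label{eq:route}
\varpi_{a_1}\phi_{a_l'}\ G_{a_1a_1'}*Q_{a_1'a_2}*G_{a_2a_2'}*\dots*G_{a_la_l'}*\rho_{a_l'}.
\end{equation}
We call the nonzero terms \emph{routes}. By Lemma \ref{lem:loop}(i), a route is a product whose degree is the number of basic classes that it visits. These classes, if any, form a chain. Conversely, every chain is visited by some route, because all states are reachable and death is possible from every state.

\subsection{Products of high degree and lower bounds}\label{app:high}

In this subsection and the next, we assume that all basic classes satisfy \eqref{eq:PI} with a common $\beta$. We fix an integer $k_0>2/\beta$.

A \emph{weight} is a positive continuous function $u$ on $[0,\infty)$ with $u(x)\asymp u(y)$ uniformly for $0\le x\le y\le2x+1$. Examples are $1+x$, $r$, $V_C$ and their products. After forming any such product, we extend it to $x<0$ by $u(x)=u(0)\e^{\alpha x/2}$. For some $p$ we then have
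\begin{align}
u(x-y)&\lesssim(1+|y|)^p\e^{\alpha y_-/2}u(x)&&(x,y\in\R),\label{eq:w1}\\
u(x-y)&\lesssim(1+y_-)^pu(x)&&(x\ge0,\ y\le(1-\delta)x),\label{eq:w2}
\end{align}
where the constant in \eqref{eq:w2} depends on $\delta$.

Let $\B(u)$ be the Banach space of Borel functions on $\R$ with finite norm $\sup|f|/u$. Let $\Sl(u)$ be the closed subspace of those $f$ for which $f(x')-f(x)=o(u(x))$ whenever $x\to\infty$ and $x'/x\to1$. Call a signed measure $\sigma$ \emph{light} if $\int(1+|y|)^p\e^{\alpha y_-/2}|\sigma|(\diff y)<\infty$ for all $p$. The measures $\rho_n$, $x\rho_n$ and $g$ are light. By \eqref{eq:w1}, convolution with a light $\sigma$ is a bounded operator on $\B(u)$, and is the norm limit of its compactly supported truncations. Hence
\begin{equation}\label{eq:light}
\sigma*f=\sigma(\R)f+o(u)\quad\text{and}\quad\sigma*f\in\Sl(u)\qquad\text{for all }f\in\Sl(u).
\end{equation}

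\begin{lem}\label{lem:fourier}
There is $t_0>0$ such that, for every $a$ in a basic class $C$,
\[
|\hat U_a(s+it)|\lesssim V_C\big(1/\max\{s,|t|\}\big)\qquad(0<s\le t_0,\ |t|\le t_0).
\]
\end{lem}

\begin{proof}
For $|t|\le s$, use $|\hat U_a(s+it)|\le\hat U_a(s)$. By symmetry it remains to consider $0<s<t$. Write $F=F_a$, $F_s=\e^{-sx}F$ and $v=1/V_C(1/t)$. We first show that, for small $t$,
\begin{equation}\label{eq:sine}
\int_{(-\infty,1/t]}\sin(tx)F_s(\diff x)\gtrsim v.
\end{equation}
If $\eta_a<\infty$, the integral divided by $t$ tends to $\eta_a$ by dominated convergence, and $v\asymp t$.

Suppose that $\eta_a=\infty$. Put $m_F(w)=\int\min\{x_+,w\}F(\diff x)$, which is of order $m_C(w)$. For $K>1$,
\[
\int_{(0,w]}xF(\diff x)\ge m_F(w/K)-m_F(w)/K.
\]
By \eqref{eq:PI}, $m_F(w/K)\gtrsim K^{\beta-1}m_F(w)$, with a constant independent of $K$. Fixing $K$ large, we get $\int_{(0,w]}xF(\diff x)\gtrsim m_C(w)$. So the range $(0,1/t]$ contributes at least a constant times $t\,m_C(1/t)\asymp v$ to \eqref{eq:sine}. The negative half-line contributes $O(t)=o(v)$. This proves \eqref{eq:sine}.

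Let $X=\int(1-\cos tx)F_s(\diff x)$, so that $\Re(1-\hat F(s+it))\ge X$. We have $\sin^2\le2(1-\cos)$, and $F(1/t,\infty)\lesssim v$ by Lemma \ref{lem:loop}(ii). The Cauchy--Schwarz inequality and \eqref{eq:sine} therefore give
\[
\Im(1-\hat F(s+it))=\int\sin(tx)F_s(\diff x)\ge cv-c'\sqrt{vX}
\]
for some $c,c'>0$. Hence either $X$ or the imaginary part is at least a constant times $v$.
\end{proof}

\begin{lem}\label{lem:high}
If $\sigma$ is a product of degree at least $k_0$, then $\sigma*g\in\B(r_\sigma)$. If the basic classes are nonarithmetic, then $\sigma*g\in\Sl(r_\sigma)$.
\end{lem}

\begin{proof}
Take $L=t_0$ or, in the nonarithmetic case, any $L\ge t_0$. Lemma \ref{lem:fourier} and \eqref{eq:PI} give
\[
|\hat\sigma(s+it)|\lesssim R_\sigma(1/s)\max\{1,|t|/s\}^{-k_0\beta}\qquad(|t|\le t_0).
\]
In the nonarithmetic case $\hat F_a(it)\ne1$ for $t\ne0$, so $\hat\sigma(s+it)$ stays bounded on $t_0\le|t|\le L$ as $s\downarrow0$. Also $s^2R_\sigma(1/s)\to\infty$. It follows that
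\[
\int_{-L}^L|t|^j|\hat\sigma(s+it)|\,\diff t\lesssim s^{1+j}R_\sigma(1/s)\qquad(j=0,1)
\]
for all $s$ below a threshold depending on $L$, with a constant that does not depend on $L$.

Take $\varphi_\pm$ from Theorem \ref{thm:GV} with $\lambda=\alpha-s$, and put $f=\sigma*g$ and $f_\pm=(\e^{-sx}\sigma)*\varphi_\pm$. Then $f_-(x)\le\e^{-sx}f(x)\le f_+(x)$. The integrals $\int|\varphi_\pm|$ are uniformly bounded. Fourier inversion gives, uniformly on $\R$,
\begin{equation}\label{eq:smooth}
|f_\pm|\lesssim sR_\sigma(1/s),\qquad|f_\pm'|\lesssim s^2R_\sigma(1/s),\qquad f_+-f_-\lesssim L^{-1}sR_\sigma(1/s).
\end{equation}
Set $s=1/w$. The first bound gives $f(w)\lesssim r_\sigma(w)$. The other two give
\[
|\e^{-w'/w}f(w')-\e^{-1}f(w)|\lesssim\big(L^{-1}+|w'/w-1|\big)r_\sigma(w).
\]
In the nonarithmetic case $L$ is arbitrary, so $f\in\Sl(r_\sigma)$.
\end{proof}

\begin{lem}\label{lem:lower}
If $\sigma$ is a product of degree at least one, then $\sigma*g\gtrsim r_\sigma$ on $[0,\infty)$.
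\end{lem}

\begin{proof}
Fix $a$ in a basic class. Write $U$, $F$, $V$ for $U_a$, $F_a$, $V_C$, and put $k=k_0$. The first three steps prove that $U*g(w)\gtrsim V(w)/w$.

\emph{Step 1.} Let $f=U^{*k}*g$, and take $f_-$ as in the preceding proof with $L=t_0$ and $s=K/w$. Then $\int f_-=\hat U(s)^k\int\varphi_-\gtrsim V(1/s)^k$. On the other hand,
\[
\int_{\R\setminus[0,w]}f_-\le\int_{-\infty}^0\e^{-sx}f(x)\,\diff x+\e^{-K/2}\hat f(s/2)\lesssim1+\e^{-K/2}V(1/s)^k.
\]
The constants do not depend on $K$. Fixing $K$ large, we obtain $\int_0^wf_-\gtrsim V(w)^k$. Hence $f_-\gtrsim V(w)^k/w$ at some point of $[0,w]$. By the derivative bound in \eqref{eq:smooth}, there is $\epsilon>0$, independent of $w$, such that $f\gtrsim V(w)^k/w$ on a subinterval of $[0,w]$ of length $\epsilon w$.

\emph{Step 2.} We show that $U[y,y+\epsilon w]\gtrsim V(w)$ uniformly in $y\in[0,w]$. Let $v\ge1$. The probability that the random walk with step law $F$ lands above $Kv$ when it first exceeds $v$ is at most
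\[
U(-\infty,v]\,F((K-1)v,\infty)\lesssim V(v)/V((K-1)v).
\]
By \eqref{eq:PI} we can fix $K$ so that this probability is at most $1/2$ for all $v\ge1$. With probability at least $2^{-\lceil w/v\rceil}$, the walk makes $\lceil w/v\rceil$ successive advances, each of size in $(v,Kv]$. It then visits $[y,y+Kv]$. By the strong Markov property,
\[
U[y,y+(K+1)v]\ge2^{-\lceil w/v\rceil}U[0,v].
\]
Take $v=\epsilon w/(K+1)$. Together with Step 1, this gives $U^{*(k+1)}*g(w)\gtrsim V(w)^{k+1}/w$.

\emph{Step 3.} Let $e_j=\sum_{\ell\ge0}(\ell+1)^jF^{*\ell}*g(w)$. Since $U^{*(j+1)}=\sum_\ell\binom{\ell+j}jF^{*\ell}$, we have $e_j\asymp U^{*(j+1)}*g(w)$. So $e_k\gtrsim V(w)^{k+1}/w$ by Step 2, and $e_{k+1}\lesssim V(w)^{k+2}/w$ by Lemma \ref{lem:high}. H\"older's inequality gives
\[
U*g(w)=e_0\ge e_k^{k+1}/e_{k+1}^k\gtrsim V(w)/w.
\]

\emph{Step 4.} For a product of degree $l$, restrict $\kappa$ to a compact set of positive mass, and restrict all renewal factors but one to $[0,w/(2l)]$. Step 3 and Lemma \ref{lem:loop}(ii) give $\sigma*g(w)\gtrsim r_\sigma(w)$ for large $w$. The bound extends to $[0,\infty)$ because $\e^{-\alpha x}\sigma*g(x)$ is nonincreasing.
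\end{proof}

\subsection{Backward induction on the degree}\label{app:induction}

Let $\widetilde V$ be a possibly empty product of the functions $V_C$, and let $u=r\widetilde V$. For $j\in\{0,1\}$, $0<\delta\le1/2$ and $x\ge2/\delta$, we have
\begin{equation}\label{eq:far}
\int_{((1-\delta)x,\infty)}y^j\,(uV_{nn'})(x-y)\,\Lambda_{nn'}(\diff y)\lesssim x^ju(x)\sup_{w\ge x}\Delta_{nn'}(w,\delta),
\end{equation}
with a constant independent of $\delta$. For the range $y\le x$, this follows from $\widetilde V(x-y)\le\widetilde V(x)$. For $y>x$, sum over unit intervals, using the exponential decay of weights on the negative half-line and the bound $\Lambda_{nn'}[w-1,w]\lesssim r(w)\Delta_{nn'}(w,\delta)$.

\begin{lem}\label{lem:step}
Let $n,n'$ lie in a basic class $C$, and let $\tau$ be a signed measure with $|\tau|\le(1+|y|)\Lambda_{nn'}$. If $(n,n')$ is bounded, convolution with $\tau$ maps $\B(uV_C)$ into $\B((1+x)u)$. If $(n,n')$ is negligible, it maps $\Sl(uV_C)$ into $\Sl((1+x)u)$.
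\end{lem}

\begin{proof}
Let $f\in\B(uV_C)$. Since $|f(x)|\lesssim\e^{\alpha x/2}$ on $\R$, the same bound holds for $\tau*f$, so only large $x$ matter. Split $\int f(x-y)\tau(\diff y)$ at $y=(1-\delta)x$. We have
\begin{equation}\label{eq:mass}
\int_{(-\infty,x]}(1+y_-)^p|\tau|(\diff y)\lesssim m_C(x)=\frac{1+x}{V_C(x)}.
\end{equation}
By \eqref{eq:w2}, the lower range therefore contributes $O(xu(x))$. The upper range is controlled by \eqref{eq:far}. Taking $\delta=1/2$ proves the first assertion.

For the second, let $f\in\Sl(uV_C)$, let $x\to\infty$ with $x'/x\to1$, and fix $\delta\le1/4$. Split both $\tau*f(x)$ and $\tau*f(x')$ at $y=(1-\delta)x$.

For $-x\le y\le(1-\delta)x$ we have $(x'-y)/(x-y)\to1$ uniformly, and $\delta x\le x-y\le2x$. So $f(x'-y)-f(x-y)=o(u(x)V_C(x))$ uniformly. By \eqref{eq:mass}, this range contributes $o(xu(x))$ to the difference. The range $y<-x$ contributes an exponentially small amount. On the remaining range we eventually have $y>(1-2\delta)x'$, so \eqref{eq:far} applies to both terms. Thus
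\[
\limsup\frac{|\tau*f(x')-\tau*f(x)|}{xu(x)}\lesssim\limsup_{w\to\infty}\Delta_{nn'}(w,2\delta).
\]
Let $\delta\downarrow0$.
\end{proof}

\begin{lem}\label{lem:induction}
Let $\sigma=G_{a_1a_1'}*\dots*G_{a_ka_k'}$, where $k\ge1$ and $a_i,a_i'$ lie in a basic class $C_i$. Let $\widetilde V$ be such that $R_\sigma\lesssim R\widetilde V$. If all pairs within basic classes are bounded, then $\sigma*g\in\B(r\widetilde V)$. If they are negligible and the basic classes are nonarithmetic, then $\sigma*g\in\Sl(r\widetilde V)$.
\end{lem}

\begin{proof}
For $k\ge k_0$ this follows from Lemma \ref{lem:high}. Suppose that it holds in degree $k+1$, for all $\sigma$ and $\widetilde V$. Put $u=r\widetilde V$ and $f=\sigma*g$. Multiplication by $x$ obeys the Leibniz rule for convolution. Hence, for $a,a'$ in a class $C$,
\[
xG_{aa'}=\sum_{n,n'\in C}G_{an}*(xQ_{nn'})*G_{n'a'}.
\]
Also $xg=-g*g$. It follows that
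\begin{equation}\label{eq:key}
xf+f*g=\sum_{i=1}^k\sum_{n,n'\in C_i}\big[(x\rho_n)*\Lambda_{nn'}+\rho_n*(x\Lambda_{nn'})\big]*\sigma_{inn'}*g,
\end{equation}
where $\sigma_{inn'}$ is obtained from $\sigma$ by replacing $G_{a_ia_i'}$ with $G_{a_in}*G_{n'a_i'}$. All convolutions converge absolutely, because the transforms involved are finite near $\alpha/2$.

The product $\sigma_{inn'}$ has degree $k+1$ and size $R_\sigma V_{C_i}$. By the induction hypothesis, $\sigma_{inn'}*g\in\B(uV_{C_i})$. By Lemma \ref{lem:step} and the lightness of $\rho_n$ and $x\rho_n$, the right-hand side $f^\circ$ of \eqref{eq:key} lies in $\B((1+x)u)$. Since $f*g\ge0$, we have $0\le f(x)\le f^\circ(x)/x$ for $x\ge1$. Hence $f\in\B(u)$.

Under the stronger hypotheses, the same reasoning gives $f^\circ\in\Sl((1+x)u)$. Now $f*g\in\B(u)$, because $g$ is light. So $f(x)=f^\circ(x)/x+o(u(x))$, and $f\in\Sl(u)$.
\end{proof}

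The next lemma deals with the other factors in \eqref{eq:route}.

\begin{lem}\label{lem:mult}
\begin{enumerate}
\item Suppose that $n,n'$ do not lie in a common basic class. If $(n,n')$ is bounded, convolution with $\Lambda_{nn'}$ preserves $\B(r)$. If it is negligible, \eqref{eq:light} holds with $\sigma=\Lambda_{nn'}$ and $u=r$.
\item If all pairs within a nonbasic class $C$ are negligible, convolution with $G_{aa'}$ preserves $\B(r)$ and $\Sl(r)$ for all $a,a'\in C$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first assertion follows from \eqref{eq:w2} and \eqref{eq:far} with $j=0$. For the second, let $\Lambda^K$ be the restriction of $\Lambda_{nn'}$ to $(K,\infty)$, with $K>0$. The same two estimates give, for $x\ge2/\delta$,
\[
\frac{\Lambda^K*r(x)}{r(x)}\le c_\delta\Lambda^K(\R)+c\sup_{w\ge x}\Delta_{nn'}(w,\delta),
\]
where $c$ does not depend on $\delta$. Also $\Lambda^K*r(x)\lesssim\e^{\alpha x/2}\Lambda^K(\R)$ on $\R$. Hence the operator norm of $\Lambda^K$ on $\B(r)$ tends to zero as $K\to\infty$. Since $\Lambda_{nn'}-\Lambda^K$ is light, \eqref{eq:light} passes to the limit.

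(ii) The monotonicity of $m_{C'}$ and $V_{C'}$, for all classes $C'$, shows that $r\in\Sl(r)$. So (i) gives $Q_{nn'}*r=(Q_{nn'}(\R)+o(1))r$ for $n,n'\in C$. Choose $\theta<1$ greater than the spectral radii of $\hat Q_C(0)$ and $\hat Q_C(\alpha/2)$, and let $\mathbf v$ be a positive Perron vector of $\hat Q_C(0)$. There is $x_0$ such that $Q_C*(r\mathbf v)\le\theta r\mathbf v$ on $[x_0,\infty)$.

We have $r(x)\lesssim\e^{\alpha x/2}$ on $\R$, and $r(x)\asymp\e^{\alpha x/2}$ on $(-\infty,x_0]$. So there is $c\ge1$ such that $Q_C^{*k}*(r\mathbf v)\le c\theta^kr\mathbf v$ on $(-\infty,x_0]$ for all $k$. By induction on $k$, the same inequality holds on $\R$. Thus $\sum_kQ_C^{*k}$ converges in operator norm on $\B(r)$. Each term preserves the closed subspace $\Sl(r)$.
\end{proof}

For the converse statements we count large jumps. Given a nonnegative functional $Y$ of the embedded chain, write $H[Y]=\e^{\alpha w}\E(Y1(W_T>w))$. Fix a pair $(n,n')$. Let $Z$ be the number of transitions from $n$ to $n'$ whose jump lies in $[(1-\delta)w,w]$, and let $\Lambda^\delta$ be the restriction of $\Lambda_{nn'}$ to that interval.

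\begin{lem}\label{lem:count}
Let $(n,n')$ be essential. Uniformly in $\delta\le1/2$ and in events $S$,
\[
r(w)\Delta_{nn'}(w,\delta)\lesssim H[1_S]+H[Z1_{S^c}]+\e^{-\alpha w/2}.
\]
\end{lem}

\begin{proof}
Cutting a path at a counted jump gives $H[Z]=\Lambda^\delta*\tau*g(w)$, where
\[
\tau=\sum_{a,a'}\varpi_a\phi_{a'}\,G_{an}*\rho_n*G_{n'a'}*\rho_{a'}.
\]
Because the pair is essential, $\tau$ dominates a product of size $\gtrsim RV_{nn'}$. Indeed, a basic class containing both $n$ and $n'$ contributes a renewal factor on each side of the cut. By Lemma \ref{lem:lower}, $H[Z]\gtrsim r(w)\Delta_{nn'}(w,\delta)$.

Cutting at three counted jumps gives $H[Z(Z-1)(Z-2)]=(\Lambda^\delta)^{*3}*\tau'*g(w)$ for a fixed measure $\tau'$ with $\hat\tau'(\alpha)<\infty$. This is $O(\e^{-\alpha w/2})$, since the three jumps total at least $3w/2$ and $\tau'*g(x)\lesssim\e^{\alpha x}$. To finish, use $Z\le2+Z(Z-1)(Z-2)$ on $S$.
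\end{proof}

\subsection{Proofs of results in Section \ref{sec:results}}\label{app:proofs}

\begin{proof}[Proof of Proposition \ref{prop:log}]
Fix a state $a$, and let $s\ge0$. By irreducibility, each of $M(s)$ and $\hat U^0_a(-s)$ is finite exactly when $\hat Q^0(-s)$ is finite with spectral radius less than one. By \eqref{eq:Qhat}, this happens exactly when $s\in\I$ and $\zeta(\A(s))<0$. Thus $\alpha_*$ is the abscissa of convergence of both transforms.

Let $p(x)$ be the probability that the embedded chain, started from $a$, is at some time in state $a$ at a level of at least $x$. The strong Markov property gives, for $x,y\ge0$,
\[
p(x+y)\ge p(x)p(y),\qquad p(x)\le U^0_a[x,\infty)\le p(x)U_a^0(\R).
\]
By Fekete's lemma, $x^{-1}\log U_a^0[x,\infty)$ converges in $[-\infty,0]$, and the limit must be $-\alpha_*$. Since $\Pr(W_T>w)\gtrsim U_a^0[w+K,\infty)$ for some $K$, this gives the required lower bound. Markov's inequality gives the upper bound.

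If $0<\alpha_*<\infty$, Fatou's lemma gives $\hat F^0_a(-\alpha_*)\le1$. Every nonzero entry of $Q^0$ occurs in an excursion from $a$, so $\hat Q^0(-\alpha_*)$ is finite and $\alpha_*\in\I$. By continuity, $\zeta(\A(\alpha_*))\le0$. The last assertion now follows from the first paragraph.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:average}]
Summing $\hat\sigma(1/w)\asymp R_\sigma(w)$ over routes gives $M(\alpha-1/w)\asymp R(w)$. We have $\hat H(s)=M(\alpha-s)/(\alpha-s)$, and the negative half-line contributes $O(1)$ to this transform as $s\downarrow0$. Apply Theorem \ref{thm:karamata}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The bound $H\gtrsim r$ follows by applying Lemma \ref{lem:lower} to the routes of positive degree. Necessity follows from Lemma \ref{lem:count}, with $\delta=1/2$ and $S$ the sure event.

For sufficiency, consider a route \eqref{eq:route}. The convolution of $g$ with its factors $G_{a_ia_i'}$ from basic classes lies in $\B(r)$, by Lemma \ref{lem:induction} with $\widetilde V=1$. If there are no such factors, note that $g\in\Sl(r)$. The remaining factors preserve $\B(r)$, by Lemma \ref{lem:mult} and the lightness of the $\rho_n$. Hence $H\in\B(r)$.
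\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sufficiency is a special case of Theorem \ref{thm:order}. Conversely, suppose that $H\asymp1/m$. Since $1/w\lesssim1/m(w)\le1$, we have $\alpha_*=\alpha$ and $M(\alpha)=\infty$. Proposition \ref{prop:log} gives (i). Proposition \ref{prop:average} then gives, for large $w$ and uniformly in $K\ge2$,
\[
V(Kw)\gtrsim\int_w^{Kw}H(x)\,\diff x\gtrsim\int_w^{Kw}\frac{V(x)}x\,\diff x\ge V(w)\log K.
\]
This proves (ii). Condition (iii) now follows from the necessity part of Theorem \ref{thm:order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erlang}]
Consider a route $\sigma=\kappa*U$, where $U=U_{a_1}*\dots*U_{a_k}$. If $k=0$ then $\sigma*g(w)\to0$. Let $k\ge1$. Let $\GG_{h_i}$ be the closed group generated by the support of $F_{a_i}$, and let $\GG_h$ be the closure of the sum of these groups. Put
\[
c_\sigma=\frac1{(k-1)!\,\eta_{a_1}\cdots\eta_{a_k}},
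\]
which is zero if some mean is infinite. By induction on $k$, starting from Theorem \ref{thm:renewal} and $\hat U_a(\alpha)<\infty$,
\begin{equation}\label{eq:local}
U[x,x+1]\lesssim\min\{(1+x_+)^{k-1},\e^{\alpha x}\}\qquad(x\in\R).
\end{equation}

We claim that $x^{1-k}U(x+\cdot)\to c_\sigma\chi_h$ vaguely as $x\to\infty$ in $\GG_h$. For $k=1$ this is Theorem \ref{thm:renewal}. Let $k\ge2$, and let $\chi$ be a subsequential vague limit. By \eqref{eq:local}, $\chi$ is uniformly bounded on unit intervals, and it is carried by $\GG_h$. The measure $U-U*F_{a_i}$ is $U$ with its $i$th factor omitted, and so has mass $O(x^{k-2})$ on unit intervals near $x$. Dominated convergence, justified by \eqref{eq:local}, gives $\chi*F_{a_i}=\chi$ for every $i$. Apply the last part of Theorem \ref{thm:renewal} to convolutions of $\chi$ with compactly supported continuous functions. This shows that $\chi$ is invariant under $\GG_h$, and hence is a multiple of $\chi_h$.

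To identify the multiple, let $L=h_1$ if $h_1>0$, and $L=1$ otherwise. Then $U_{a_1}(x,x+L]\to L/\eta_{a_1}$ as $x\to\infty$ through the reals. Let $U'=U_{a_2}*\dots*U_{a_k}$. Since $s\hat U_a(s)\to1/\eta_a$, Theorem \ref{thm:karamata} gives
\[
x^{1-k}U'(-\infty,x]\to\frac1{(k-1)!\,\eta_{a_2}\cdots\eta_{a_k}},
\]
also when the limit is zero. Convolving, and using \eqref{eq:local} for $U_{a_1}$ and $U'$, we find that $x^{1-k}U(x+y,x+y+L]\to c_\sigma L$ for every fixed $y$. The claim follows.

Let $\vartheta_h=\chi_h*g$. Thus $\vartheta_0=1/\alpha$, and for $h>0$,
\[
\vartheta_h(w)=\frac{h\,\e^{\alpha(w-h\lfloor w/h\rfloor)}}{\e^{\alpha h}-1}.
\]
The claim and \eqref{eq:local} give $w^{1-k}U*g(w)-c_\sigma\vartheta_h(w)\to0$. For $w\ge1$ we have $w^{1-k}U*g(w-y)\lesssim(1+y_-)^{k-1}$, which is $\kappa$-integrable. So dominated convergence gives $w^{1-k}\sigma*g(w)-c_\sigma\,\kappa*\vartheta_h(w)\to0$. Therefore \eqref{eq:erlang} holds with
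\begin{equation}\label{eq:Theta}
\Theta=\sum_{\text{routes of degree }d}c_\sigma\,\kappa*\vartheta_h,
\end{equation}
where $\kappa$ and $h$ depend on the route. Each $\kappa*\vartheta_h$ is periodic, right continuous, and bounded away from zero and infinity. With Lemma \ref{lem:loop}(ii), this proves the dichotomy for $\Theta$.

Let $\Theta_t$ be the mean value of $\Theta(w)\e^{-itw}$ on $[0,\infty)$. Taking Laplace transforms in \eqref{eq:erlang}, we get $s^d\hat H(s+it)\to(d-1)!\,\Theta_t$. Hence $\Xi(t)=(d-1)!\,(\alpha-it)\Theta_t$. If the left-hand side of \eqref{eq:erlang} converges, then $\Theta_t=0$ for $t\ne0$. Conversely, suppose that these coefficients vanish, and group the terms of \eqref{eq:Theta} with commensurable periods. Different groups share no nonzero frequency. So each group is constant almost everywhere, and hence everywhere by right continuity. Finally, the condition in the last sentence of the theorem forces $h=0$ in every term of \eqref{eq:Theta}, by Lemma \ref{lem:loop}(iii).
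\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
(a) If $H\asymp w^b$ with $b>-1$, then $\alpha$ is a root by Proposition \ref{prop:log}, and $V(w)\asymp w^{1+b}$ by Proposition \ref{prop:average}. The equivalence therefore follows from Theorem \ref{thm:main}. When $m(w)\asymp w^{-b}$ we have $rV\asymp w^{1+2b}$, so Remark \ref{rem:auto} gives (iii) for $b\ge-1/2$.

(b) This is the case $b=0$ of (a).

(c) If $\mathcal N$ is arithmetic, $W_T$ is carried by finitely many cosets of $h\Z$. Then $\Pr(W_T>w)$ is constant on a periodic sequence of intervals, and $H$ cannot have a positive finite limit. Otherwise, Theorem \ref{thm:erlang} gives the limit $\Xi(0)/\alpha$. Let $\bx(s)$ be a Perron vector of $\A(\alpha-s)$, normalized so that $\bx(s)\to\bx$. Then
\[
\lambda(s)\,\by^\top\bx(s)=\by^\top\big(\A(\alpha)-\A(\alpha-s)\big)\bx(s).
\]
The derivative $\A'(\alpha)$ is finite because $m(\infty)<\infty$. So $\lambda(s)/s\to\by^\top\A'(\alpha)\bx/(\by^\top\bx)$. Combining this with \eqref{eq:perron} gives \eqref{eq:constant}.
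\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RV}]
By Lemma \ref{lem:loop}, $\hat U_a(1/w)$ varies regularly with index $\gamma_C$ for $a$ in a basic class $C$, and is of order $V_C(w)$. Hence $\gamma_C\le1$, and $V_C$ has positive increase. For a product $\sigma$, the function $\hat\sigma(1/w)$ varies regularly with index $\gamma_\sigma=\sum_i\gamma_{C_i}$. Consequently $M(\alpha-1/w)$ varies regularly with index $\gamma$. Put
\[
H^*(w)=\frac{M(\alpha-1/w)}{\alpha\,\Gamma(\gamma)\,w}\asymp r(w).
\]

\emph{Sufficiency.} Theorem \ref{thm:karamata} gives $\int_0^wH\sim wH^*(w)/\gamma$. In particular, the limit inferior in \eqref{eq:RV} is at most one. If all pairs are negligible, the proof of Theorem \ref{thm:order}, with $\Sl$ in place of $\B$, shows that $H\in\Sl(r)$. Averaging $H$ over $[w,(1+\epsilon)w]$ and letting $\epsilon\downarrow0$, we obtain $H\sim H^*$. The same argument and Lemma \ref{lem:high} show, with no condition on the pairs, that
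\begin{equation}\label{eq:highRV}
\sigma*g(w)\sim\frac{\hat\sigma(1/w)}{\alpha\,\Gamma(\gamma_\sigma)\,w}\quad\text{for every product $\sigma$ of degree at least $k_0$.}
\end{equation}

\emph{Lower bound.} Let $\sigma$ be a route of positive degree. Let $a$ be its first state in a basic class, and let $\gamma_1$ be the index of that class. Write $\sigma=\sum_{\ell\ge0}\sigma_\ell$, where $\sigma_\ell$ is obtained by replacing the factor $U_a$ with $F_a^{*\ell}$. Thus $\ell$ counts returns to $a$. Put $v=\hat U_a(1/w)$. Let $\omega_w$ be the measure that places mass $\alpha w\,\sigma_\ell*g(w)/\hat\sigma(1/w)$ at $\ell/v$, for each $\ell$.

Let $p_j(t)=\prod_{i=1}^j(t+i/v)$. Since $U_a^{*j}*\sigma=\sum_\ell\binom{\ell+j}j\sigma_\ell$, relation \eqref{eq:highRV} gives
\[
\int p_j\,\diff\omega_w\to\frac{j!}{\Gamma(\gamma_\sigma+j\gamma_1)}=\int t^j\omega(\diff t)\qquad(j\ge k_0),
\]
where $\omega$ is the measure in Theorem \ref{thm:ML} with $\gamma_2=\gamma_\sigma$. The polynomial $p_{k_0+j}/p_{k_0}$ is monic of degree $j$, and its other coefficients tend to zero. By induction on $j$, all moments of $p_{k_0}\omega_w$ converge to those of $t^{k_0}\omega$. The latter measure is determined by its moments, so the measures converge weakly. Therefore
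\[
\liminf_{w\to\infty}\omega_w(\epsilon,\infty)\ge\omega(\epsilon,\infty),
\]
and the right-hand side increases to $1/\Gamma(\gamma_\sigma)$ as $\epsilon\downarrow0$.

Let $S^c$ be the event that the embedded chain visits a basic class and returns more than $\epsilon\hat U_a(1/w)$ times to the first state $a$ that it occupies in such a class. Let $S$ be its complement. Routes with $\gamma_\sigma<\gamma$ contribute a vanishing fraction of $M(\alpha-1/w)$. Summing over the other routes gives
\begin{equation}\label{eq:long}
\liminf_{w\to\infty}H[1_{S^c}]/H^*(w)\ge1-\epsilon',
\end{equation}
where $\epsilon'\to0$ as $\epsilon\downarrow0$. This completes the proof of \eqref{eq:RV}.

\emph{Necessity.} Suppose that $H\sim H^*$, and let $(n,n')$ be essential. By \eqref{eq:long}, $H[1_S]\le(\epsilon'+o(1))H^*(w)$. It remains to bound $H[Z1_{S^c}]$ in Lemma \ref{lem:count}. Put $j=k_0$, and let $\ell_a$ be the number of visits of the embedded chain to $a$. Then
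\[
1_{S^c}\lesssim\epsilon^{-j}\sum_{C\text{ basic}}\ \sum_{a\in C}V_C(w)^{-j}\binom{\ell_a+j-1}j.
\]
The binomial coefficient counts the nondecreasing $j$-tuples of visits to $a$. Cut a path at these $j$ visits and at a jump counted by $Z$. This expresses $H\big[Z\binom{\ell_a+j-1}j\big]$ as a finite sum of terms $\Lambda^\delta*\tau*g(w)$, where the products $\tau$ do not depend on $w$ or $\delta$.

The basic classes appearing in $\tau$ form a chain, and a class is repeated only at a cut. Each cut at $a$ repeats $C$. The cut at the jump repeats a class only if that class contains both $n$ and $n'$. So $\tau$ has degree at least $j$ and size at most $RV_C^jV_{nn'}$. By Lemma \ref{lem:high}, \eqref{eq:PI} and $j\beta>2$,
\[
\tau*g(z)\lesssim\delta\,r(w)V_C(w)^jV_{nn'}(w)\qquad(0\le z\le\delta w,\ \delta w\ge1).
\]
By \eqref{eq:markov}, $\Lambda^\delta(\R)\lesssim1/V_{nn'}(w)$. Hence $H[Z1_{S^c}]\lesssim\epsilon^{-j}\delta\,r(w)$. Lemma \ref{lem:count} now gives
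\[
\limsup_{w\to\infty}\Delta_{nn'}(w,\delta)\lesssim\epsilon'+\epsilon^{-j}\delta,
\]
with a constant independent of $\epsilon$ and $\delta$. Letting $\delta\downarrow0$ and then $\epsilon\downarrow0$ shows that $(n,n')$ is negligible.
\end{proof}

\end{document}
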